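\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\Ten}{\otimes}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\point}[1][]{\subsubsection{#1}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1: #2.}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
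\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\title[Tannaka duality over fields with operators]
{A short proof of Tannaka duality\\ over fields with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M25; Secondary 12H05, 12H10, 14L15}
\keywords{Tannakian categories, fields with operators, regular
representation, Frobenius reciprocity}

\begin{document}

\begin{abstract}
  We give a short proof of Kamensky's theorem that a Tannakian category over
  a field with operators is the category of representations of a pro-linear
  group with operators. As in the original proof, the underlying group comes
  from the classical theory. We obtain the operators on its coordinate ring
  from a single equivariant map into the regular representation. Such maps
  are determined by their values at the identity, so the identities required
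  of the operators follow from the same identities in the base field. The
  quasi-separability hypothesis of the original theorem is not needed.
\end{abstract}
\maketitle

\section*{Introduction}
Let \(\kk\) be a field with operators, such as derivations, endomorphisms or
iterative Hasse--Schmidt derivations (the general notion, which originates
with Moosa and Scanlon~\cite{MS}, is recalled in~\S\ref{sec:ops}).
Kamensky~\cite[Theorem~3.2.9]{K} characterised the categories of
representations of pro-linear groups over such a field, and showed that the
group, with its operators, can be recovered from the category and its fibre
functor. The purpose of this note is to give a simpler proof of that theorem,
in its full generality. The statement (Theorem~\ref{thm:main}) and the whole
argument are in~\S\ref{sec:main}. The first two sections recall the
definitions and write them out in terms of linear algebra.

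When there are no operators, the theorem is the classical one of
Saavedra~\cite{Sa} (see~\cite{DM}). For one derivation, it was proved by
Ovchinnikov~\cite{O1,O2}, who builds the Hopf algebra from matrix
coefficients, defines the derivation by a formula, and computes its
compatibility with each of the Hopf algebra operations. A model theoretic
proof of this case is given in~\cite{Kmt}. Gillet, Gorchinskiy and
Ovchinnikov~\cite{GGO} treat several derivations, as well as the non-neutral
case, by means of extension of scalars for categories. For discrete
semigroups there is a direct proof by Ovchinnikov and Wibmer~\cite{OW}.

The only proof for general operators that we know of is the one in~\cite{K}.
It starts from the group scheme \(G\) provided by the classical theorem, and
constructs the action of the operators on the functor of points of \(G\). To
do so, it dualises the given structure on the category. This relies on a
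theory of flat and injective modules in tensor categories, which in turn
uses Deligne's tensor product of abelian categories and a separability
hypothesis. The action is then defined by comparing twisted base changes of
the fibre functor, and the unit and associativity laws are checked one at a
time.

We start from the same group, but let a universal property do the rest.
Suppose, for illustration, that \(\kk\) has one derivation, and let
\(D=\kk[\partial]\) be the ring of differential operators. Let \(A\) be the
coordinate ring of \(G\), viewed as the regular representation, and let
\(\eps:A\to\kk\) be evaluation at the identity. The structure on the category
makes \(D\Ten A\) a representation of \(G\). By Frobenius reciprocity, there
is exactly one equivariant map \(D\Ten A\to A\), \(d\Ten f\mapsto d(f)\),
such that
\[
  \eps(d(f))=d(\eps(f)).
\]
The two sides of the Leibniz rule are now equivariant maps into \(A\). They
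agree at the identity, because the rule holds in \(\kk\), and therefore they
are equal.

This reasoning does not depend on the kind of operators, or on which axiom is
being checked, so it proves all the axioms together. One more application
identifies the prolongations of representations, and with them the
compatibility with the group law. The uniqueness of the map is the
reconstruction statement. There is no dualisation, flatness theory, or base
change of the fibre functor, and the separability hypothesis disappears.
Besides elementary facts on bialgebras and comodules, we quote only the
classical theorem without operators (Theorem~\ref{thm:classical}), which is
also quoted in~\cite{K}. From~\cite{K} itself we take only definitions.

The ingredients are old. The description of operators by a cocommutative
bialgebra is standard (\cite{Sw,T}, and~\cite[\S2.3]{K}). The regular
representation is central to the treatments of the classical theory by
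Nori~\cite{N} and Deligne~\cite[\S4]{D}. In categorical terms, \(D\Ten-\) is
an opmonoidal monad (\cite{Mo,Sz}), and our argument is a case of Kelly's
principle~\cite{Ke} that structure on a functor passes to its right adjoint.
Algebras with operators inside a tensor category, of which \(A\) turns out to
be an example, are defined in~\cite[\S3.3]{K}, though they are not used there
to prove the theorem. Our contribution is the observation that these ideas
suffice for the proof.

\subsection*{Remarks on notation}
We fix a Noetherian ring \(\kk_0\) and a field \(\kk\) over it. Undecorated
tensor products are over \(\kk\). A \emph{tensor category} is an essentially
small rigid abelian \(\kk\)-linear symmetric monoidal category with
\(\End(\one)=\kk\), and \(\Vect_\kk\) is the tensor category of finite
dimensional vector spaces. The groups in~\cite{K} are pro-schemes. Those that
occur in the theorem are systems of affine schemes of finite type, and we
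identify such a system with its limit, an affine scheme. Numbered references
to~\cite{K} are to the arXiv version.

\section{Rings of Operators}\label{sec:ops}
In this section we recall the notions of a scheme and a group with operators,
and express them through a ring \(D\) that plays the part of
\(\kk[\partial]\).

\subsection{Formal monoids}
\point\label{pt:dual}
A \emph{formal monoid} \(\FM_0\) is a monoid among the ind-objects of finite
flat \(\kk_0\)-schemes. It need not be commutative. We write
\(E_0=(E_{0,\alpha})\) for its pro-algebra of functions, and \(i\) and \(m\)
for its unit and product. An \emph{\(\FM_0\)-scheme} is a scheme with an
action of \(\FM_0\).

The module \(D_0=\varinjlim\Hom_{\kk_0}(E_{0,\alpha},\kk_0)\) is a
cocommutative bialgebra. Its coproduct \(d\mapsto\sum d'\Ten d''\) is dual to
the multiplication of functions. Its unit and product come from \(i\) and
\(m\), with the factors ordered so that \(D_0\) acts on functions from the
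left. Each \(E_{0,\alpha}\) is finitely generated and projective, so maps
\(B\to E_0\Ten_{\kk_0}B\) correspond to maps \(D_0\Ten_{\kk_0}B\to B\). In
this way, an action of \(\FM_0\) on \(\spec(B)\) is the same as a
\(D_0\)-module structure on \(B\) for which the unit and the product of \(B\)
are \(D_0\)-linear.

\point
From now on we fix \(\FM_0\) and an action \(\mu\) of it on \(\spec(\kk)\).
This is what is meant by a \emph{field with operators}. Let \(E=(E_\alpha)\),
where \(E_\alpha=\kk\Ten_{\kk_0}E_{0,\alpha}\), let \(D_\alpha\) be the
\(\kk\)-coalgebra dual to \(E_\alpha\), and put
\[
  D=\varinjlim D_\alpha=\kk\Ten_{\kk_0}D_0 .
\]
The coalgebra \(D\) is also a ring, the smash product of \(\kk\) and \(D_0\),
and \(\kk\) is a left \(D\)-module. We write \(d(\lambda)\) for the effect of
\(d\) on \(\lambda\in\kk\), to distinguish it from the product
\begin{equation}\label{eq:smash}
  d\cdot\lambda=\sum d'(\lambda)\,d''=\sum d''(\lambda)\,d' .
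\end{equation}
This formula defines a right vector space structure on each \(D_\alpha\) as
well. Tensor products with respect to the right structure are denoted by
\(\Ten_\mu\), and are regarded as vector spaces through the left one. If
\(M\) and \(N\) are left \(D\)-modules, so is \(M\Ten N\), with
\(d(x\Ten y)=\sum d'(x)\Ten d''(y)\).

\begin{example}
  If \(\FM_0\) is discrete, \(D\) is a skew monoid ring, and the elements of
  the monoid are group-like. If \(\FM_0\) is the additive formal group, \(D\)
  has a basis \((\partial_n)\), with
  \(\partial_r\partial_s=\binom{r+s}{r}\partial_{r+s}\) and coproduct
  \(\partial_n\mapsto\sum_{r+s=n}\partial_r\Ten\partial_s\). In
  characteristic \(0\), this ring is \(\kk[\partial_1]\).
\end{example}

\point\label{pt:maps}
For a vector space \(V\) of any dimension, let
\[
  \tau_\alpha V=D_\alpha\Ten_\mu V,\qquad
  \tau V=\varinjlim\tau_\alpha V=D\Ten_\mu V .
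\]
There are natural linear maps
\begin{equation}\label{eq:maps}
  \begin{aligned}
    \eta&:V\to\tau V, & v&\mapsto 1\Ten v,\\
    \nu&:\tau\tau V\to\tau V, & d\Ten e\Ten v&\mapsto de\Ten v,\\
    c&:\tau(V\Ten W)\to\tau V\Ten\tau W,\quad &
      d\Ten v\Ten w&\mapsto\sum(d'\Ten v)\Ten(d''\Ten w).
  \end{aligned}
\end{equation}
They are limits of maps given by the same formulas at finite levels:
\(V\to\tau_\alpha V\) for large \(\alpha\),
\(\tau_\alpha\tau_\beta V\to\tau_\gamma V\) for \(\gamma\) large relative to
\(\alpha\) and \(\beta\), and
\(\tau_\alpha(V\Ten W)\to\tau_\alpha V\Ten\tau_\alpha W\) for all \(\alpha\).

\begin{defn}\label{def:dalg}
  A \emph{\(D\)-algebra} is a commutative \(\kk\)-algebra \(B\) with a linear
  map \(\tau B\to B\), \(d\Ten f\mapsto d(f)\), such that for all
  \(d,e\in D\) and \(f,h\in B\),
  \begin{equation}\label{eq:axioms}
    \begin{aligned}
      1(f)&=f, & (de)(f)&=d(e(f)),\\
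      d(fh)&=\sum d'(f)\,d''(h),\qquad & d(1_B)&=d(1)\,1_B .
    \end{aligned}
  \end{equation}
\end{defn}

By~\ref{pt:dual}, the affine \(\FM_0\)-schemes over the \(\FM_0\)-scheme
\(\spec(\kk)\) are the spectra of \(D\)-algebras. Morphisms correspond to
\(D\)-linear algebra maps, and products to tensor products. In particular,
\(\kk\) itself satisfies~\eqref{eq:axioms}.

\subsection{Groups with operators}
\point\label{pt:free}
For a commutative \(\kk\)-algebra \(B\), let \(B\{D\}\) be the quotient of
\(\Sym(\tau B)\) by the relations
\[
  [d\Ten fh]=\sum[d'\Ten f][d''\Ten h],\qquad [d\Ten 1]=d(1).
\]
Left multiplication by \(D\) on \(\tau B\) extends to the symmetric algebra
and preserves the span of these relations, so \(B\{D\}\) is a \(D\)-algebra.
It is free on \(B\): a \(\kk\)-algebra map \(\phi\) from \(B\) to a
\(D\)-algebra has the unique extension \([d\Ten f]\mapsto d(\phi(f))\).

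The spectrum of \(B\{D\}\) is the \emph{prolongation} \(\tau\spec(B)\). Its
points in a \(\kk\)-algebra \(R\) are the ring maps
\(B\to\Hom_\kk(D,R)=\varprojlim E_\alpha\Ten R\) that restrict to the action
map on \(\kk\), so this agrees with the definition by Weil restriction
in~\cite[\S2.2]{K}.

\begin{defn}
  An (affine) \emph{\(E_0\)-group scheme} \(H\) is a group object among the
  affine \(\FM_0\)-schemes over \(\spec(\kk)\). A \emph{representation} of
  \(H\) on \(V\in\Vect_\kk\) is a homomorphism \(H\to\tau\GL(V)\) of
  \(E_0\)-group schemes, and \(\Rep_H\) is the category of representations.
  We call \(H\) \emph{linear} if some representation is a closed embedding,
  and \emph{pro-linear} if it is a filtered inverse limit of linear
  \(E_0\)-group schemes.
\end{defn}

\point\label{pt:linear}
Thus \(H=\spec(A)\), where \(A\) is both a Hopf algebra and a \(D\)-algebra,
and the coproduct \(\Delta\), the counit \(\eps\) and the antipode are
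\(D\)-linear. By the freeness in~\ref{pt:free}, a representation is the same
as a homomorphism of ordinary group schemes \(H\to\GL(V)\), that is, a
comodule structure
\[
  \rho_V:V\to V\Ten A,\qquad v\mapsto\sum v_0\Ten v_1 .
\]
The representation is a closed embedding precisely when the image of
\(\mathcal{O}(\GL(V))\) generates \(A\) as a \(D\)-algebra.

\section{Categories with Operators}\label{sec:cat}
We next recall the categorical definitions of~\cite[\S3.2]{K}. Their role in
the proof will be to supply abstract versions of the three
maps~\eqref{eq:maps}.

\subsection{Structures and functors}
\point
Let \(\cC\) be a tensor category and \(F\) a finite commutative
\(\kk\)-algebra. An \emph{\(F\)-module in \(\cC\)} is an object \(Y\) with a
\(\kk\)-algebra map \(F\to\End(Y)\). These modules form a monoidal category:
\(Y\Ten^FY'\) is the largest subobject of \(Y\Ten Y'\) on which the two
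actions of \(F\) coincide, and the unit is \(F^\vee\Ten\one\). For
\(f:\spec(F')\to\spec(F)\), restriction of scalars has the right adjoint
\(f^!Y=\iHom_F(F',Y)\). Its counit \(\ev:f^!Y\to Y\) is evaluation at \(1\).

We write \(\cC^E\) for the monoidal category of families \((Y_\alpha)\) of
\(E_\alpha\)-modules, with compatible isomorphisms
\(Y_\alpha\cong f^!Y_\beta\) for the transition maps \(f\). The maps \(\ev\)
make each such family a direct system. The unit and product of \(\FM_0\) give
functors \(i^!:\cC^E\to\cC\) and \(m^!:\cC^E\to\cC^{E\Ten E}\). All these
constructions are made of tensor products, finite sums and kernels, so they
commute with exact \(\kk\)-linear tensor functors.

\begin{defn}\label{def:etensor}
  An \emph{\(E_0\)-tensor category} is a tensor category \(\cC\) with a
  \(\kk_0\)-linear tensor functor \(\tau=(\tau_\alpha):\cC\to\cC^E\), each
  \(\tau_\alpha\) being exact, and with tensor isomorphisms
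  \[
    a:i^!\tau\to\id,\qquad b:\tau\tau\to m^!\tau .
  \]
  Here \(b\) is linear over \(E\Ten E=E\Ten_{\kk_0}E_0\), where the factor
  \(E_0\) acts on \(\tau\tau X\) through its action on \(\tau X\).

  An \emph{\(E_0\)-functor} between two such categories is an exact
  \(\kk\)-linear tensor functor \(\w\), with an \(E\)-linear tensor
  isomorphism \(u:\tau\w\to\w\tau\) satisfying
  \[
    \w(a_X)\circ i^!(u_X)=a_{\w X},\qquad
    \w(b_X)\circ u_{\tau X}\circ\tau(u_X)=m^!(u_X)\circ b_{\w X}.
  \]
  It is an \emph{\(E_0\)-tensor equivalence} if \(\w\) is an equivalence (a
  quasi-inverse is then an \(E_0\)-functor, by transport of structure).
\end{defn}

\point
In an \(E_0\)-tensor category, with indices as in~\ref{pt:maps}, we have
morphisms
\begin{gather*}
  \eta=\ev\circ a^{-1}:X\to\tau_\alpha X,\qquad
  \nu=\ev\circ b:\tau_\alpha\tau_\beta X\to\tau_\gamma X,\\
  c:\tau_\alpha(X\Ten Y)\cong\tau_\alpha X\Ten^{E_\alpha}\tau_\alpha Y
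  \subseteq\tau_\alpha X\Ten\tau_\alpha Y .
\end{gather*}
They determine \(a\) and \(b\) (by adjunction) and the tensor structure of
\(\tau\). For an \(E_0\)-functor \((\w,u)\) we have
\begin{equation}\label{eq:compat}
  \begin{gathered}
    u_X\circ\eta=\w(\eta),\qquad
    u_X\circ\nu=\w(\nu)\circ u_{\tau X}\circ\tau(u_X),\\
    (u_X\Ten u_Y)\circ c=\w(c)\circ u_{X\Ten Y}.
  \end{gathered}
\end{equation}
The first two equations are those of the definition, composed with \(\ev\).
The third holds because \(u\) is a tensor isomorphism.

\subsection{Vector spaces and representations}
\point
The category \(\Vect_\kk\) is an \(E_0\)-tensor category, with
\(\tau_\alpha\), \(\eta\), \(\nu\) and \(c\) as in~\ref{pt:maps}, and with
\(E_\alpha\) acting on \(\tau_\alpha V\) through \(D_\alpha=E_\alpha^\vee\).
An \emph{\(E_0\)-fibre functor} on \(\cC\) is an \(E_0\)-functor
\(\cC\to\Vect_\kk\). (If there is one, then by naturality of \(u_\one\), the
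action \(\mu\) is given by the map \(\End(\one)\to\End(\tau\one)\). This is
how \(\mu\) is specified in~\cite{K}.)

\point\label{pt:rep}
Let \(H=\spec(A)\) be an \(E_0\)-group scheme, and \(V\) a representation.
Through \(\tau\GL(V)\), the group \(H\) acts \(E_\alpha\)-linearly on
\(E_\alpha\Ten_\mu V\), and hence on
\(\tau_\alpha V=D_\alpha\Ten_{E_\alpha}(E_\alpha\Ten_\mu V)\). Explicitly,
\begin{equation}\label{eq:coact}
  \rho_{\tau_\alpha V}(d\Ten v)=\sum(d'\Ten v_0)\Ten d''(v_1).
\end{equation}
The four axioms~\eqref{eq:axioms} for \(A\) show, in order, that \(\eta\),
\(\nu\) and \(c\) are equivariant and that \(H\) acts trivially on
\(\tau_\alpha\kk\). So \(\Rep_H\) is an \(E_0\)-tensor category, and the
forgetful functor, with \(u=\id\), is an \(E_0\)-fibre functor.

\begin{remark}
  In~\cite{K} it is assumed, in addition, that \(\FM_0\) is quasi-separable,
  and that each \(\tau_\alpha X\) is \(E_\alpha\)-injective, meaning that
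  \(\iHom_{E_\alpha}(-,\tau_\alpha X)\) is exact on finite modules. We use
  neither assumption. The second one holds in \(\Vect_\kk\) and in
  \(\Rep_H\), since the module \(\tau_\alpha V\) is a sum of copies of
  \(E_\alpha^\vee\), and neither affects the notion of an \(E_0\)-functor.
  Hence Theorem~\ref{thm:main} includes the theorem as stated there.
\end{remark}

\section{Reconstruction}\label{sec:main}
We now prove the theorem, after stating the two facts about ordinary group
schemes on which it rests.

\subsection{Groups without operators}
Let \(G=\spec(A)\) be an affine group scheme over \(\kk\). By a
\emph{\(G\)-module} we mean an \(A\)-comodule of any dimension, and by a
\emph{\(G\)-map} a map of comodules. Every \(G\)-module is the filtered union
of its finite dimensional submodules~\cite[Proposition~2.3]{DM}.

\begin{theorem}[{\cite[Propositions~1.19 and~2.8, Theorem~2.11]{DM}}]
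  \label{thm:classical}
  Let \(\w:\cC\to\Vect_\kk\) be an exact \(\kk\)-linear tensor functor on a
  tensor category. Then \(G=\Aut^\Ten(\w)\) is an affine group scheme, and
  \(\w\) is a tensor equivalence onto the category of finite dimensional
  \(G\)-modules. If \(\w\) is the forgetful functor on the finite dimensional
  modules of an affine group scheme \(H\), the canonical map \(H\to G\) is an
  isomorphism.
\end{theorem}

\point
The coproduct makes \(A\) a \(G\)-module, the \emph{regular representation}.
The product \(p:A\Ten A\to A\) and the unit \(\iota:\kk\to A\) are
\(G\)-maps. For a \(G\)-module \(W\), we denote by \(W^\circ\) the same space
with the trivial action. The \emph{value at the identity} of a linear map
\(\Phi:W\to U\Ten A\) is the map \((1\Ten\eps)\circ\Phi:W\to U\).

\begin{lemma}[Frobenius reciprocity]\label{lem:frob}
  Let \(W\) be a \(G\)-module, and \(U\) a trivial \(G\)-module. Every linear
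  map \(\phi:W\to U\) is the value at the identity of exactly one \(G\)-map
  \(W\to U\Ten A\). For \(\phi=\id:W\to W^\circ\), this \(G\)-map is the
  coaction \(\rho_W\).
\end{lemma}
\begin{proof}
  The comodule axioms say that \(\rho_W:W\to W^\circ\Ten A\) is a \(G\)-map
  with value \(\id\). So \((\phi\Ten1)\rho_W\) is a \(G\)-map with value
  \(\phi\). If \(\Phi\) is any such map, applying \(1\Ten\eps\Ten1\) to
  \((1\Ten\Delta)\Phi=(\Phi\Ten1)\rho_W\) gives \(\Phi=(\phi\Ten1)\rho_W\).
\end{proof}

\subsection{Recovering the operators}

\begin{theorem}[Kamensky]\label{thm:main}
  Suppose that \((\w,u)\) is an \(E_0\)-fibre functor on an \(E_0\)-tensor
  category \(\cC\). Then \(G=\Aut^\Ten(\w)\) has the structure of a
  pro-linear \(E_0\)-group scheme, for which \((\w,u)\) is an \(E_0\)-tensor
  equivalence \(\cC\to\Rep_G\). When \(\cC=\Rep_H\) for a pro-linear
  \(E_0\)-group scheme \(H\), with its forgetful functor, the canonical map
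  \(H\to G\) is an isomorphism of \(E_0\)-group schemes.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{thm:classical}, and write \(G=\spec(A)\).

  \step{1}{Restating the hypothesis}
  Give \(\tau_\alpha(\w X)\) the action of \(G\) for which
  \(u_X:\tau_\alpha(\w X)\to\w(\tau_\alpha X)\) is a \(G\)-map. Since \(u\)
  is natural and \(\w\) is an equivalence, this makes \(\tau_\alpha V\) a
  \(G\)-module for every finite dimensional \(G\)-module \(V\), functorially
  in \(V\) and \(\alpha\). By~\eqref{eq:compat}, the maps \(\eta\), \(\nu\)
  and \(c\) are \(G\)-maps. The action on \(\tau_\alpha\kk\) is trivial,
  because \(\tau_\alpha\one\) is the unit object \(D_\alpha\Ten\one\).
  Passing to direct sums and filtered colimits, we obtain the following.
  \begin{itemize}
    \item[\((*)\)] \emph{For every \(G\)-module \(V\), the spaces
      \(\tau_\alpha V\) and their colimit \(\tau V\) are \(G\)-modules,
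      functorially in \(V\). They are trivial if \(V\) is trivial. The maps
      \(\eta\), \(\nu\) and \(c\) are \(G\)-maps.}
  \end{itemize}

  \step{2}{The operators}
  By Lemma~\ref{lem:frob}, there is a unique \(G\)-map
  \(\delta:\tau A\to A\), \(d\Ten f\mapsto d(f)\), such that
  \begin{equation}\label{eq:key}
    \eps(d(f))=d(\eps(f)).
  \end{equation}
  Let \(\delta_\kk:\tau\kk\to\kk\) be the given action of \(D\) on \(\kk\).
  The axioms~\eqref{eq:axioms} for \(A\) are the equations
  \begin{align*}
    \delta\circ\eta&=\id, & \delta\circ\nu&=\delta\circ\tau(\delta),\\
    \delta\circ\tau(p)&=p\circ(\delta\Ten\delta)\circ c, &
    \delta\circ\tau(\iota)&=\iota\circ\delta_\kk .
  \end{align*}
  By \((*)\), each is an equation between \(G\)-maps into \(A\), so by the
  lemma it may be checked after applying \(\eps\). But \(\eps\) is an algebra
  map satisfying~\eqref{eq:key}, so it turns each of the
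  axioms~\eqref{eq:axioms} for \(A\) into the same axiom for \(\kk\). Hence
  \(A\) is a \(D\)-algebra.

  \step{3}{The group law and the equivalence}
  Let \(V\) be a \(G\)-module. The composite
  \[
    \tau_\alpha V\xrightarrow{\tau_\alpha(\rho_V)}
    \tau_\alpha(V^\circ\Ten A)\xrightarrow{\ c\ }
    \tau_\alpha(V^\circ)\Ten\tau_\alpha A\xrightarrow{1\Ten\delta}
    \tau_\alpha(V^\circ)\Ten A
  \]
  is a \(G\)-map, and \(\tau_\alpha(V^\circ)=(\tau_\alpha V)^\circ\), both by
  \((*)\). It sends \(d\Ten v\) to \(\sum(d'\Ten v_0)\Ten d''(v_1)\).
  By~\eqref{eq:key} and~\eqref{eq:smash}, its value at the identity sends
  \(d\Ten v\) to
  \[
    \sum d''(\eps(v_1))\,d'\Ten v_0=\sum(d\cdot\eps(v_1))\Ten v_0=d\Ten v .
  \]
  By the lemma, the composite is the coaction of \(\tau_\alpha V\). In other
  words, the action of Step~1 is given by formula~\eqref{eq:coact}.

  Take \(V=A\), and write \(\Delta(f)=\sum f_0\Ten f_1\). The fact that
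  \(\delta\) is a \(G\)-map now reads
  \begin{equation}\label{eq:delta}
    \Delta(d(f))=\sum d'(f_0)\Ten d''(f_1).
  \end{equation}
  So \(\Delta\) is \(D\)-linear, as is \(\eps\) by~\eqref{eq:key}. The
  automorphism \((g,h)\mapsto(g,gh)\) of the scheme \(G\times G\) therefore
  commutes with the operators. Then so does its inverse
  \((g,h)\mapsto(g,g^{-1}h)\), and, setting \(h=1\), so does inversion. Thus
  \(G\) is an \(E_0\)-group scheme.

  By~\eqref{eq:coact}, the \(G\)-modules \(\tau_\alpha(\w X)\) of Step~1 are
  the ones that define the \(E_0\)-structure of \(\Rep_G\). So \(u\) consists
  of isomorphisms in \(\Rep_G\). The equations required of it in
  Definition~\ref{def:etensor} hold there, since they hold in \(\Vect_\kk\).
  Hence \((\w,u):\cC\to\Rep_G\) is an \(E_0\)-tensor equivalence.

  \step{4}{Pro-linearity}
  For \(V\in\Rep_G\), let \(A_V\subseteq A\) be the \(D\)-subalgebra
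  generated by the image of \(\mathcal{O}(\GL(V))\). It is a Hopf subalgebra,
  since \(\Delta\) and the antipode are \(D\)-linear algebra maps, and
  \(\spec(A_V)\) is linear by~\ref{pt:linear}. Both \(A_V\) and \(A_W\) lie
  in \(A_{V\oplus W}\). Any \(f\in A\) belongs to a finite dimensional
  submodule \(V\subseteq A\), and then \(f=\sum\eps(f_0)f_1\in A_V\). Hence
  \(G=\varprojlim\spec(A_V)\).

  \step{5}{Uniqueness}
  Let \(\cC=\Rep_H\). By~\ref{pt:linear} and Theorem~\ref{thm:classical}, the
  canonical map identifies \(H\) with \(G\) as a group scheme. Let
  \(\delta_H:\tau A\to A\) be given by the operators of \(H\).
  By~\ref{pt:rep}, the coaction on \(\tau A\) in Step~1 is given
  by~\eqref{eq:coact}, computed with \(\delta_H\). Since \(H\) is an
  \(E_0\)-group scheme, \(\delta_H\) satisfies~\eqref{eq:delta}, which says
  that it is a \(G\)-map, and it satisfies~\eqref{eq:key}. These two
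  properties define \(\delta\), so \(\delta_H=\delta\).
\end{proof}

\section{Comments and a Question}
We close with three remarks on the scope of the argument. None of them is
needed for the theorem.

\subsection{Matrix coefficients}
For a \(G\)-module \(V\) and a linear form \(\phi\) on it, let
\(v\mapsto f_{v,\phi}\) be the \(G\)-map \(V\to A\) with value \(\phi\) at
the identity. Prolonging this map and composing with \(\delta\), we get a
\(G\)-map \(\tau V\to A\) with value
\(\tilde\phi(e\Ten w)=e(\phi(w))\). Hence
\[
  d(f_{v,\phi})=f_{d\Ten v,\,\tilde\phi}.
\]
For a derivation, this is the formula that Ovchinnikov~\cite{O1,O2} takes as
the definition. Characterising it by~\eqref{eq:key} removes the need to check
that it is well defined, and replaces the computations with it.

\subsection{Other bialgebras}
Lemma~\ref{lem:frob} and the deduction of~\eqref{eq:axioms},
\eqref{eq:coact} and~\eqref{eq:delta} from \((*)\) use neither the antipode
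nor the commutativity of \(A\). So for any bialgebra whose comodules carry a
structure as in \((*)\), the same lines produce an action of \(D\) compatible
with the bialgebra operations. This covers affine monoids, and also quantum
groups, which are not described by their points in commutative algebras.

\subsection{Non-additive operators}
In~\cite[\S4.6]{K}, Kamensky asks for a version of the theory that includes
operators coming from Witt vectors. These operators are not additive, so they
do not act through a ring \(D\), and our proof does not apply to them as it
stands. Is there a form of \((*)\), perhaps for algebras in \(\cC\) rather
than for all objects, under which they too are determined by their values at
the identity?

\end{document}
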